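\documentclass[11pt,a4paper,oneside]{article}
\usepackage[centertags]{amsmath}
\usepackage{amsfonts,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[authoryear,round]{natbib}
\usepackage[margin=2.7cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{algo}[thm]{Algorithm}
\theoremstyle{remark}
\newtheorem{Assumptions}[thm]{Assumptions}

\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Cl}{\mathcal{C}}
\newcommand{\err}{\mathcal{E}}
\newcommand{\oy}{\overline{y}}
\newcommand{\oz}{\overline{z}}
\newcommand{\oX}{\overline{X}}
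\newcommand{\ns}{\nabla_{\!\varsigma}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title{A segment-wise regression algorithm for BSDEs\\ with optimal complexity exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the complexity exponent for approximating the solution $(Y,Z)$ of a Markovian backward SDE whose value function has $s+1$ bounded space derivatives. The coefficients are Lipschitz continuous and the forward diffusion in $\R^D$ may be degenerate. The segment-wise dynamic programming scheme of Bender and Meyer (2023) reaches a root mean-squared error $\varepsilon$ at a cost of order $\varepsilon^{-(6+2\alpha+D/s)}$, with some $\alpha\in(0,1)$. We construct a regression scheme with a bounded number of samples per basis function and time step, whose cost is $O(\varepsilon^{-(2+D/s)-\eta})$ for any prescribed $\eta>0$. If $s\ge2$ and $Z$ may be returned as the diffusion coefficient times a computed gradient, the exponent drops to $1+D/s$. Lower bounds for general randomized algorithms show that neither exponent can be improved.
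\end{abstract}

\section{Introduction}

We study the numerical solution of decoupled forward backward stochastic differential equations
\begin{equation}\label{eq:FBSDE}
\begin{aligned}
dX_t&=b(t,X_t)dt+\sigma(t,X_t)dW_t, & X_0&=x_0\in\R^D,\\
-dY_t&=f(t,X_t,Y_t,Z_t)dt-Z_tdW_t, & Y_T&=\xi(X_T).
\end{aligned}
\end{equation}
The solution has the form $Y_t=\oy(t,X_t)$, $Z_t=\oz(t,X_t)$. In pricing and control problems these functions are needed along the whole forward process, because $\oz$ encodes the hedge or the control. We ask how much work it takes to compute them with root mean-squared error $\varepsilon$, if $\oy$ has $s+1$ bounded derivatives in space.

In moderate dimensions, the standard approach is least-squares Monte Carlo. The one-step scheme of \citet{lemor} was improved by the multi-step scheme (MDP) of \citet{GTa}. The segment-wise scheme (SDP) of \citet{BM} interpolates between the two, using segments of $N^\alpha$ out of $N$ time steps. For the optimal $\alpha\in(0,1)$ and up to logarithms, its cost is $\varepsilon^{-(6+2\alpha+D/s)}$. This improves to $\varepsilon^{-(4+\alpha+D/s)}$ if $X=W$, $s\ge 2$ and the driver is twice differentiable. The MDP corresponds to $\alpha=1$.

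Further savings are known under additional structure. Malliavin weights, when they exist, remove a factor $N$ from the statistical error for $Z$ \citep{GTb}. Multilevel control variates lead to a cost of $\varepsilon^{-2-D}+\varepsilon^{-4-D/2}$, up to logarithms, under separate regularity assumptions on the linear and the nonlinear part of the solution \citep{BT}. For a single conditional expectation over one Euler step, \citet{BS} show that logarithmically many samples per basis function suffice. Multilevel Picard methods \citep{HJK,HJKN} avoid the curse of dimensionality, but they compute point values or single paths. For linear parabolic equations, complexity bounds are due to \citet{PR}. We are not aware of matching upper and lower bounds for the approximation of $(\oy,\oz)$.

This paper provides such bounds under the regularity assumptions of the complexity analysis in \citet{BM}. The table lists the exponent of $1/\varepsilon$ in the cost. Every entry in the last column is optimal.
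\begin{center}
\begin{tabular}{l|c|c|c}
setting & MDP & SDP & this paper\\ \hline
general $X$, $s\ge1$ & $8+D/s$ & $6+2\alpha+D/s$ & $2+D/s$\\
general $X$, $s\ge2$, output $\sigma^\top\nabla\hat y$ allowed & $8+D/s$ & $6+2\alpha+D/s$ & $1+D/s$\\
$X=W$, $s=1$ & $8+D$ & $6+2\alpha+D$ & $1+D/2$\\
$X=W$, $s\ge2$ (MDP, SDP: with $f\in C^2$) & $5+D/s$ & $4+\alpha+D/s$ & $1+D/s$
\end{tabular}
\end{center}
The upper bounds need no ellipticity, no density or exponential moments of $X$, and no exact simulation of $X$. Instead of simulating paths, the algorithm evaluates $b$ and $\sigma$.

The scheme combines three known devices: random evaluation times \citep{stengle,EKKL}, randomly shifted lattices \citep{CP}, and spectral viscosity \citep{tadmor}. From \citet{BM} we take the idea of working on segments of the time grid. Here a segment is the period during which the regression design is kept fixed. The main difficulty is to prove stability of a high-order scheme in $L^2$ of the law of a degenerate diffusion with merely Lipschitz coefficients. We do this with a weight which is a fractional power of the mollified law of $X_t$. The argument draws on the adjoint method of \citet{evans}, on commutator estimates in the tradition of \citet{DL} and \citet{LL}, and on weighted estimates for higher order operators as in \citet{davies}. The lower bounds use Bakhvalov's method of random bump functions, see \citet{novak}.

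Section 2 fixes the setting and explains the ideas behind the algorithm, which is stated in Section 3. Section 4 contains the error bounds, the lower bounds and the resulting complexity. The upper bounds are proved in Section 5 and the lower bounds in Section 6.

\section{Setup and motivation}

Let $W$ be a $\mathcal D$-dimensional Brownian motion with its augmented filtration. We write $(X^{t,x},Y^{t,x},Z^{t,x})$ for the solution of \eqref{eq:FBSDE} started from $x$ at time $t$, and set $\oy(t,x):=Y^{t,x}_t$; see \citet{EPQ} for the basic theory. Fix $L>0$ and an integer $s\ge1$.

\begin{Assumptions}\label{ass}
\begin{itemize}
\item[]
\item[$(A_L)$] The quantities $|x_0|$, $|b(0,0)|$, $|\sigma(0,0)|$, $\sup|f|$ and $\sup|\xi|$ are at most $L$. Each of $b,\sigma,f$ is $\frac12$-H\"older continuous in $t$ and Lipschitz continuous in the remaining variables, with constant $L$.
\item[$(A_s)$] The function $\oy$ and its space derivatives up to order $s+1$ are continuous on $[0,T]\times\R^D$ and bounded by $L$.
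\end{itemize}
\end{Assumptions}

\begin{lem}\label{lem:pde}
Let $\mathcal L_t:=b\cdot\nabla+\frac12\sigma\sigma^\top:\nabla^2$. Under Assumptions \ref{ass}, $\oy$ is continuously differentiable in $t$,
\[
\partial_t\oy+\mathcal L_t\oy+f(t,x,\oy,\sigma^\top\nabla\oy)=0,
\]
and $Z_t=\oz(t,X_t)$ with $\oz:=\sigma^\top\nabla\oy$.
\end{lem}
\begin{proof}
Let $t<t'$ and $\varphi:=\oy(t',\cdot)$. By It\^o's formula, the pair
\[
\big(Y^{t,x}-\varphi(X^{t,x}),\ Z^{t,x}-(\sigma^\top\nabla\varphi)(\cdot,X^{t,x})\big)
\]
solves a BSDE on $[t,t']$ with terminal value zero. Its generator $f+\mathcal L_r\varphi$ is bounded in $L^2(P)$, uniformly in $r$. So the pair has norm $O(t'-t)$ in $L^2([t,t']\times\Omega)$, and
\[
\oy(t,x)-\oy(t',x)=E\int_t^{t'}\big[\mathcal L_r\varphi+f(r,\cdot,\varphi,\sigma^\top\nabla\varphi)\big](X^{t,x}_r)\,dr+O\big((t'-t)^{3/2}\big).
\]
Dividing by $t'-t$ and using $(A_s)$, we see that the equation holds for the right derivative in $t$. This derivative is therefore continuous, so $\oy$ is $C^1$ in $t$. The formula for $Z$ follows from It\^o's formula and uniqueness.
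\end{proof}

Let $\Cl_s$ be the class of data which satisfy Assumptions \ref{ass}. We single out two subclasses.
\begin{itemize}
\item In $\Cl^z_s$, the function $\oz$ and its space derivatives up to order $s$ are bounded by $L$, and $\oz$ is $\frac12$-H\"older continuous in $t$ with constant $L$. This is the regularity under which \citet{BM} obtain the exponent $6+2\alpha+D/s$.
\item In $\Cl_s^W$, we have $\mathcal D\ge D$, $x_0=0$, $b=0$ and $\sigma=(I_D,0)$, so that $X$ is a Brownian motion.
\end{itemize}
For random functions $\hat y,\hat z$ which are independent of $W$, the error is measured by
\[
\err(\hat y,\hat z)^2:=\sup_{0\le t\le T}E\big[|\hat y(t,X_t)-Y_t|^2\big]+E\int_0^T|\hat z(t,X_t)-Z_t|^2dt .
\]

We now explain the design of the scheme. With spatial resolution $h$, the approximation error for $\oz$ is of order $h^s$. To match it with $O(1)$ samples per basis function, we must remove the simulation noise from the responses. We therefore replace the conditional expectation over a step of length $\Delta$ by $u+\Delta\mathcal L_tu$. Three problems arise.

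First, the coefficients are only $\frac12$-H\"older in time. Evaluating them at a random time in each step turns an error of order $\Delta^{1/2}$ into one of order $\Delta$. Second, a fixed regression design causes an aliasing error of order $h^{s-1}$ per unit of time. A random design centres this error. However, $\partial_t\oy$ need not be smooth in space, so a new design at every step would create too much noise. We keep the design fixed on segments of length about $h^2$. The aliasing errors then telescope within each segment and are centred across segments. Third, the scheme must be stable with respect to the law of $X_t$, which may be singular. A viscosity term of high order takes care of this.

\section{Segment-wise regression algorithm}

The parameters are integers $k\ge s+2$, $n\ge2$, $J\ge1$ and constants $\Gamma\ge1$, $0<\kappa\le\min\{1,T\}$. We put
\[
h:=1/n,\qquad \Lambda:=n^{1/k},\qquad \ell:=h\Lambda,\qquad\text{so that }\ \ell^k=h^{k-1}.
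\]
The interval $[0,T]$ is divided into $N_0:=\lceil T/(\kappa h^2)\rceil$ segments of equal length $\tau\in[\kappa h^2/2,\kappa h^2]$. Each segment consists of $J$ steps. Thus there are $N:=JN_0$ steps of length $\Delta:=T/N$, with grid points $t_j:=j\Delta$.

Fix a smooth even function $\chi:\R^D\to[0,1]$ which equals one on $[-2,2]^D$ and has support in $(-3,3)^D$. For $x\in\TT:=[-\pi,\pi)^D$ define
\begin{align*}
\tilde b(t,x)&:=\Lambda^{-1}\chi(x)b(t,\Lambda x), & \tilde\sigma(t,x)&:=\Lambda^{-1}\chi(x)\sigma(t,\Lambda x),\\
\tilde f(t,x,y,z)&:=\chi(x)f(t,\Lambda x,y,z), & \tilde\xi(x)&:=\chi(x)\xi(\Lambda x),
\end{align*}
and extend these functions periodically in $x$. For a periodic $C^2$ function $u$ let
\[
H_t(u):=\tilde b(t,\cdot)\cdot\nabla u+\tfrac12\tilde\sigma\tilde\sigma^\top(t,\cdot):\nabla^2u+\tilde f\big(t,\cdot,u,\tilde\sigma(t,\cdot)^\top\nabla u\big).
\]

Let $\K_q$ be the space of real trigonometric polynomials with frequencies $\omega\in\Z^D$, $|\omega|_\infty\le qn$. For $S\in\TT$, the design $G_S$ consists of the $(9n)^D$ points of the lattice $S+\frac{2\pi h}{9}\Z^D$ in $\TT$. The least-squares regression of a function $g$ on $\K_2$ with design $G_S$ has the coefficients
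\[
\hat g_S(\omega)=(9n)^{-D}\sum_{x\in G_S}g(x)e^{-\mathrm i\omega\cdot x},\qquad|\omega|_\infty\le 2n .
\]
The damped regression operator and the viscosity operator are
\[
\Pi_Sg(x):=\sum_\omega\chi(2h\omega)\,\hat g_S(\omega)\,e^{\mathrm i\omega\cdot x}\in\K_2,\qquad B:=\ell^{2k}(-\triangle)^k,
\]
where $\triangle$ is the Laplacian. On vector-valued functions, $\Pi_S$ acts componentwise.

\begin{algo}\label{algo}
\begin{itemize}
\item[]
\item Set $u_N:=\Pi_0\tilde\xi$.
\item For $i=N_0-1,\ldots,0$, with all draws independent:
\begin{itemize}
\item[1)] Draw $S$ uniformly from $\TT$.
\item[2)] For $j=(i+1)J-1,\ldots,iJ$, draw $U_j$ uniformly from $[t_j,t_{j+1}]$ and set
\[
u_j:=u_{j+1}+\Delta\big(\Pi_SH_{U_j}(u_{j+1})-\Gamma Bu_{j+1}\big).
\]
\end{itemize}
\item For all $j$, set $z_j:=\Pi_0\big(\tilde\sigma(t_j,\cdot)^\top\nabla u_j\big)$.
\item For $t\in[0,T]$, $j=\lfloor t/\Delta\rfloor$ and $|x|\le\Lambda$, return
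\[
\hat y(t,x):=u_j(x/\Lambda),\qquad \hat z(t,x):=\sigma(t,x)^\top\nabla\hat y(t,x),\qquad \check z(t,x):=z_j(x/\Lambda).
\]
For $|x|>\Lambda$ all three functions are zero.
\end{itemize}
\end{algo}

All $u_j$ lie in $\K_2$. One step requires $O(n^D)$ evaluations of the coefficients and a bounded number of fast Fourier transforms. Hence the total cost is
\begin{equation}\label{eq:cost}
O(Nn^D\log n).
\end{equation}
There are two approximations of $\oz$. The function $\check z$ is completely described by computed coefficients, like the output of the MDP and the SDP. The function $\hat z$ calls $\sigma$ when it is evaluated.

\section{Convergence rates and analysis of the complexity}

Our main error bound is the following.

\begin{thm}\label{thm:upper}
There are constants $\Gamma$, $\kappa$ and $c$, depending only on $D,\mathcal D,T,L,s,k$, such that Algorithm \ref{algo} satisfies, for all $n\ge2$ and $J\ge1$,
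\begin{align}
\err(\hat y,\hat z)&\le c\,n^{(D+s+1)/k}\big(n^{-s}+N^{-1}\big) &&\text{on }\Cl_s,\label{eq:up1}\\
\err(\hat y,\check z)&\le c\,n^{(D+s+1)/k}\big(n^{-s}+N^{-1/2}\big) &&\text{on }\Cl^z_s,\label{eq:up2}\\
\err(\hat y,\hat z)&\le c\,n^{(D+4)/k}\,n^{-2} &&\text{on }\Cl^W_1.\label{eq:up3}
\end{align}
\end{thm}

The prefactors are arbitrarily small powers of $n$ when $k$ is large. The bounds should be compared with Theorems 4.1--4.3 of \citet{BM}. For $K$ basis functions and $M$ samples per step, those theorems contain statistical errors of the order $NK/M$ and $N^{2-2\alpha}K/M$, and a projection error multiplied by $N^{1-\alpha}$. No such terms occur above, although $M/K$ is bounded. The time discretization error $N^{-1}$ is obtained there for $X=W$ and $f\in C^2$, whereas \eqref{eq:up1} gives it on all of $\Cl_s$.

We turn to lower bounds. An \emph{algorithm} accesses the data through point evaluations of $b,\sigma,f,\xi$. The points may be chosen adaptively and at random, in a measurable way. Its \emph{cost} is the worst-case number of evaluations, random numbers and elementary operations on real numbers. The output is \emph{tabulated} if the approximations of $\oy$ and $\oz$ are determined by the run of the algorithm. It is in \emph{gradient form} if the approximation of $\oz$ is $\sigma^\top$ times a function determined by the run.

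\begin{thm}\label{thm:lower}
There are $L_0,c>0$, depending only on $D,\mathcal D,T,s$, such that the following holds for $L\ge L_0$ and all integers $M\ge2$.
\begin{itemize}
\item[(i)] Let $s\ge2$ and $\mathcal D\ge D$. Every algorithm which evaluates $f$ at most $M$ times has, for some data in $\Cl_s^W$,
\[
\err\ge c\,M^{-s/(D+s)}(\log M)^{-1/2}.
\]
This holds even if $b$, $\sigma$ and $\xi$ are completely known.
\item[(ii)] Let $s\ge1$ and $\mathcal D\ge\max\{D,2\}$. Every algorithm with tabulated output which uses at most $M$ evaluations has, for some data in $\Cl_s^z$,
\[
\err\ge c\,M^{-s/(D+2s)}.
\]
\item[(iii)] The bound in (ii) also holds, regardless of the information used, for every method whose approximation of $\oz$ is a componentwise truncation of an element of a fixed $M$-dimensional space of measurable functions of $(t,x)$.
\end{itemize}
\end{thm}

Part (iii) covers the MDP and the SDP with any fixed bases, although these schemes use exact simulations of $X$. In that case $M$ is the total number of basis functions for $Z$.

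The \emph{complexity exponent} of a class is the infimum of all $q$ such that $\err\le\varepsilon$ can be guaranteed on the whole class at cost $O(\varepsilon^{-q})$.

\begin{cor}\label{cor}
Let $L\ge L_0$ and $\mathcal D\ge\max\{D,2\}$. The complexity exponent equals
\begin{itemize}
\item[(a)] $2+D/s$ on $\Cl_s^z$ for tabulated output, for all $s\ge1$;
\item[(b)] $1+D/s$ on $\Cl_s$ for output in gradient form, for all $s\ge2$;
\item[(c)] $1+D/\max\{s,2\}$ on $\Cl_s^W$ for either output, for all $s\ge1$.
\end{itemize}
Statements (b) and (c) only require $\mathcal D\ge D$. The upper bounds in (a) and (b) hold for all $L$ and $\mathcal D$.
\end{cor}
\begin{proof}
For (a), take $J=n^{2s-2}$, so that $N$ is of order $n^{2s}$. By \eqref{eq:cost} and \eqref{eq:up2}, the error is $O(n^{-s+(D+s+1)/k})$ at cost $O(n^{D+2s}\log n)$, and $k$ is arbitrary. For (b), and for (c) with $s\ge2$, take $J=n^{s-2}$ and use \eqref{eq:up1}. The cost is then $O(n^{D+s}\log n)$. For (c) with $s=1$, take $J=1$ and use \eqref{eq:up3}. The lower bounds follow from Theorem \ref{thm:lower} and $\Cl^W_2\subset\Cl^W_1\subset\Cl_1$.
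\end{proof}

In the notation of \citet{BM}, where the target error is $N^{-\theta}$ with $\theta\in\{\frac12,1\}$, the cost exponent drops from $2+\alpha+2\theta+D\theta/s$ to $1+D\theta/s$. The latter corresponds to the number of coefficients needed to store the result. For the parameters $D=2$, $s=1$, $X=W$ of their numerical example, the SDP has the exponent $60/7$ in $1/\varepsilon$, and the optimal exponent is $2$.

\begin{remark}
The results have the following limitations. They identify exponents, not logarithmic factors. The constants grow with $k$ and $D$, and we make no claim about practical performance. The upper bounds concern one specific basis, whereas Theorem 4.1 of \citet{BM} allows arbitrary bases. We do not claim optimality on the smaller class of twice differentiable drivers. Finally, on $\Cl_1$ with output in gradient form we only show that the exponent lies between $1+D/2$ and $2+D$.
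\end{remark}

\section{Error analysis}

In this section, $C$ denotes constants which depend only on $D,\mathcal D,T,L,s,k$. They do not depend on $\Gamma$ or $\kappa$ until these are fixed in Lemmas \ref{lem:stab} and \ref{lem:segment}. Space integrals are over $\TT$ unless stated otherwise. For $\varrho>0$, the norm of $C^\varrho$ is the H\"older norm, with the convention that for integer $\varrho$ the derivatives of order $\varrho-1$ are Lipschitz. The norm of $C^0$ is the supremum norm.

\subsection{Preliminaries and key tools}

\emph{The regression operator.} Let $\Pi$ be the Fourier multiplier with symbol $\chi(2h\omega)$. Then $\Pi g=\Theta_h*g$, where $\Theta_h=h^{-D}\Theta(\cdot/h)$ and $\Theta$ is a Schwartz function with integral one whose higher moments vanish. Taylor's formula gives
\begin{equation}\label{eq:approx}
\|\nabla^i(g-\Pi g)\|_\infty\le Ch^{\varrho-i}\|g\|_{C^\varrho}\ \ (i\le\varrho),\qquad
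\|\nabla^i\Pi g\|_\infty\le Ch^{\varrho-i}\|g\|_{C^\varrho}\ \ (i\ge\varrho).
\end{equation}
By Poisson summation,
\begin{equation}\label{eq:kernel}
\Pi_Sg(x)=(2\pi h/9)^D\sum_{x'\in S+(2\pi h/9)\Z^D}\Theta_h(x-x')g(x').
\end{equation}
So $\|\Pi_Sg\|_\infty\le C\|g\|_\infty$, and $E[\Pi_Sg]=\Pi g$ for uniformly distributed $S$. The design integrates $\K_8$ exactly, so $\Pi_S=\Pi$ on $\K_6$. Since $\Pi g\in\K_2$, this yields
\begin{equation}\label{eq:alias}
\|(\Pi_S-\Pi)g\|_\infty\le C\|g-\Pi g\|_\infty .
\end{equation}

\emph{The localized problem.} By linear growth, $\tilde b$, $\tilde\sigma$ and $\tilde f$ are bounded by $C$. They are $\frac12$-H\"older in $t$ with constant $C$. Moreover, $\tilde b$ and $\tilde\sigma$ are Lipschitz in $x$, and $\tilde f$ is Lipschitz in $(y,z)$, with constant $C$. Define the periodic functions
\[
y(t,x):=\chi(x)\oy(t,\Lambda x)\quad(x\in\TT),\qquad \delta(t):=\partial_ty(t)+H_t(y(t)).
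\]
By Lemma \ref{lem:pde}, $\delta$ is continuous and vanishes on $[-2,2]^D$. The same lemma shows that $\partial_t\oy$ is bounded by $C\Lambda^2$ for $|x|_\infty\le\pi\Lambda$. If $s\ge2$, it is Lipschitz in $x$ on this set with constant $C\Lambda^2$. Hence
\begin{equation}\label{eq:reg}
\|y(t)\|_{C^{s+1}}+\|\partial_ty(t)\|_{C^{\min\{s,2\}-1}}+\|\delta(t)\|_\infty\le C\Lambda^{s+1}.
\end{equation}

\emph{The weight.} Put $p:=D+8(s+1)$ and $\gamma:=1-1/k$. Let $\phi_\ell$ be the probability density on $\R^D$ which is proportional to $(1+|v|^2/\ell^2)^{-p/2}$, and let $\Phi$ be its periodization. Then $\ell^{p-D}/C\le\Phi\le C\ell^{-D}$ and
\begin{equation}\label{eq:phi}
|\nabla^i\phi_\ell(v)|\le C(\ell+|v|)^{-i}\phi_\ell(v),\qquad \phi_\ell(v+v')\le C(1+|v'|/\ell)^p\phi_\ell(v).
\end{equation}
We define
\[
\oX_t:=X_t/\Lambda,\qquad m_t(x):=E[\Phi(x-\oX_t)],\qquad w_t:=m_t^\gamma,\qquad \beta_t:=|X_t|\mathbf 1_{\{|X_t|>\Lambda\}} .
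\]
Let $\langle g,g'\rangle_t:=\int gg'w_t$, with norm $\|\cdot\|_t$. We drop the index when $t$ is fixed. All moments of $X_t$ are bounded and $\Lambda=h^{-1/k}$. Therefore
\begin{equation}\label{eq:tail}
P(|X_t|>\Lambda)\le E[\beta_t^2]\le C_qh^q\qquad\text{for every }q>0 .
\end{equation}
With $b^0:=b(t,X_t)/\Lambda$ and $\sigma^0:=\sigma(t,X_t)/\Lambda$, It\^o's formula gives
\begin{equation}\label{eq:dtm}
\partial_tm_t(x)=E\big[\big(-b^0\cdot\nabla\Phi+\tfrac12\sigma^0\sigma^{0\top}:\nabla^2\Phi\big)(x-\oX_t)\big].
\end{equation}

\begin{lem}\label{lem:weight}
Let $O:=\TT\setminus[-\frac32,\frac32]^D$. For all $t\in[0,T]$:
\begin{itemize}
\item[(i)] $E[(1+\beta_t/\ell)^2\Phi(x-\oX_t)]\le Cm_t(x)$;
\item[(ii)] $w_t(x+v)\le C(1+|v|/\ell)^pw_t(x)$, $\ |\nabla^iw_t|\le C\ell^{-i}w_t$ for $i\le k$, and $|\partial_tw_t|\le C\ell^{-2}w_t$;
\item[(iii)] $m_t\le C\Lambda^Dw_t$, $\ \int w_t\le C$, and $\int_Ow_t\le Ch^{2s+2}$.
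\end{itemize}
\end{lem}
\begin{proof}
By \eqref{eq:tail}, $E[(\beta_t/\ell)^2\Phi(x-\oX_t)]\le C\ell^{-D-2}E[\beta_t^2]\le C\ell^{p-D}\le Cm_t(x)$. This proves (i). The bounds in (ii) hold for $m_t$ by \eqref{eq:phi}, \eqref{eq:dtm}, (i) and $|b^0|+|\sigma^0|\le C(1+\beta_t)$. They carry over to $m_t^\gamma$. Next, $m_t/w_t=m_t^{1/k}\le C\ell^{-D/k}\le C\Lambda^D$. Since $\ell\le h^{1/2}$,
\[
\int_Om_t\le P(|X_t|>\Lambda)+\int_{|v|>1/2}\phi_\ell(v)dv\le Ch^{4(s+1)}.
\]
The last two claims follow from H\"older's inequality, $\int m_t=1$ and $\gamma\ge\frac12$.
\end{proof}

As $\tau\le\ell^2$, the norms $\|\cdot\|_t$ for $t$ in one segment are equivalent up to a factor $C$. For continuous $g$, let $g^*(x):=\sup_{|x'-x|_\infty\le h}|g(x')|$.

\begin{lem}\label{lem:inverse}
For continuous periodic $g$, we have $\|\Pi g\|_t\le C\|g\|_t$ and $\|\Pi_Sg\|_t\le C\|g^*\|_t$. For $g\in\K_6$ and $0\le i\le k$,
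\[
\|(\nabla^ig)^*\|_t\le Ch^{-i}\|g\|_t,\qquad E\big[|g(\oX_t)|^2\big]\le C\Lambda^{2D}\|g\|_t^2 .
\]
\end{lem}
\begin{proof}
If $\Psi$ decays faster than any power, convolution with $\Psi_h=h^{-D}\Psi(\cdot/h)$ is bounded in $\|\cdot\|_t$. This follows from Minkowski's inequality and Lemma \ref{lem:weight} (ii), and it gives the first bound. By \eqref{eq:kernel}, $|\Pi_Sg|\le\Psi_h*g^*$ for a suitable $\Psi$, which gives the second.

Every $g\in\K_6$ is reproduced by convolution with a rescaled Schwartz kernel. Hence $(\nabla^ig)^*\le h^{-i}\Psi_h*|g|$ for a suitable $\Psi$, which gives the third bound. By the Cauchy--Schwarz inequality, we also get $g^2\le C\Psi_h*g^2\le C\Lambda^D\phi_\ell*g^2$. So $E[|g(\oX_t)|^2]\le C\Lambda^D\int g^2m_t$, and Lemma \ref{lem:weight} (iii) concludes the proof.
\end{proof}

Since $\delta^*$ vanishes outside $O$, we obtain from \eqref{eq:reg}
\begin{equation}\label{eq:defect}
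\|\Pi_S\delta(t')\|_t+\|\Pi\delta(t')\|_t\le C\Lambda^{s+1}h^{s+1}\qquad\text{for all }t,t',S.
\end{equation}
The next lemma shows that the viscosity controls high frequencies. Put $[\theta]^2:=\|\theta\|^2+\|\ell^k\nabla^k\theta\|^2$.

\begin{lem}\label{lem:visc}
For smooth periodic $\theta,\psi$ and continuous periodic $g$,
\begin{gather*}
\langle B\theta,\theta\rangle\ge\tfrac12\|\ell^k\nabla^k\theta\|^2-C\|\theta\|^2,\qquad
|\langle B\psi,\theta\rangle|\le C\|\ell^k\nabla^k\psi\|\,[\theta],\\
|\langle(1-\Pi)g,\theta\rangle|\le Ch\|g\|\,[\theta].
\end{gather*}
\end{lem}
\begin{proof}
Partition $\TT$ into cubes with side length comparable to $\ell$. On each cube, $w$ is comparable to a constant. The standard interpolation inequality on each cube gives $\|\ell^i\nabla^i\theta\|\le\epsilon\|\ell^k\nabla^k\theta\|+C_\epsilon\|\theta\|$ for $i<k$ and $\epsilon>0$. By Leibniz' rule and Lemma \ref{lem:weight} (ii),
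\[
\big\|w^{-1}\ell^k\nabla^k(\theta w)-\ell^k\nabla^k\theta\big\|\le\tfrac14\|\ell^k\nabla^k\theta\|+C\|\theta\|.
\]
The first two claims follow, because $\langle B\psi,\theta\rangle=\int\ell^k\nabla^k\psi\cdot\ell^k\nabla^k(\theta w)$.

For the third, write $\langle(1-\Pi)g,\theta\rangle=\int g\,(1-\Pi)(\theta w)$. The vanishing moments of $\Theta$ give
\[
|(1-\Pi)(\theta w)(x)|\le Ch^k\int_{\R^D}|\Theta(v)||v|^k\int_0^1|\nabla^k(\theta w)(x-rhv)|\,dr\,dv .
\]
By Minkowski's inequality and Lemma \ref{lem:weight} (ii), the norm of this function in $L^2(1/w)$ is at most $Ch^k\|w^{-1}\nabla^k(\theta w)\|\le Ch^k\ell^{-k}[\theta]=Ch[\theta]$.
\end{proof}

\subsection{Stability on a segment}

Fix a segment $I=[a,a+\tau]=[t_{j_0},t_{j_1}]$. We freeze and mollify the coefficients:
\[
\varsigma:=\Pi\tilde\sigma(a,\cdot),\qquad \mathsf b:=\Pi\tilde b(a,\cdot),\qquad A:=\mathsf b\cdot\nabla+\tfrac12\varsigma\varsigma^\top:\nabla^2,\qquad \ns g:=\varsigma^\top\nabla g .
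\]
The functions $\varsigma$, $\mathsf b$ and their gradients are bounded by $C$, and $A$ maps $\K_2$ into $\K_6$. Since $\tau\le h^2$,
\begin{equation}\label{eq:frozen}
|\varsigma-\tilde\sigma(t,\cdot)|+|\mathsf b-\tilde b(t,\cdot)|\le Ch\qquad(t\in I).
\end{equation}
Let $\varsigma_\mu$ be the columns of $\varsigma$. Integration by parts gives
\begin{equation}\label{eq:ibp}
\int\psi\,Ag=-\frac12\int\ns g\cdot\ns\psi+\int\psi\,(c_1\cdot\nabla g-c_2\cdot\ns g),
\end{equation}
where $c_1:=\mathsf b+\frac12\sum_\mu(\varsigma_\mu\dv\varsigma_\mu-(\varsigma_\mu\cdot\nabla)\varsigma_\mu)$ and $c_2:=(\dv\varsigma_\mu)_\mu$. The second derivatives of $\varsigma$ cancel in
\[
\dv c_1=\dv\mathsf b+\tfrac12\sum_\mu\big((\dv\varsigma_\mu)^2-\tr((\nabla\varsigma_\mu)^2)\big).
\]
So $|c_1|+|\dv c_1|+|c_2|\le C$. The same cancellation shows that $m_t$ almost solves the forward equation of $A$.

\begin{lem}\label{lem:comm}
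For $t\in I$ and smooth periodic $g$,
\[
\Big|\int g\,\partial_tm_t-\int m_t\,Ag\Big|\le C\int(|g|+|\ns g|)\,m_t .
\]
\end{lem}
\begin{proof}
Let $\phi:=\phi_\ell(\cdot-\oX_t)$ and $A^0:=b^0\cdot\nabla+\frac12\sigma^0\sigma^{0\top}:\nabla^2$. By \eqref{eq:dtm}, the left-hand side equals $|E\int_{\R^D}(Ag-A^0g)\phi|$. We estimate the inner integral pathwise. If $|X_t|\le\Lambda$, then $(b^0,\sigma^0)=(\tilde b,\tilde\sigma)(t,\oX_t)$. Hence, in all cases,
\begin{equation}\label{eq:diff}
|\mathsf b(x)-b^0|+|\varsigma(x)-\sigma^0|\le C(h+|x-\oX_t|+\beta_t)\qquad(x\in\R^D).
\end{equation}
The drift contributes $-\int_{\R^D}g\dv((\mathsf b-b^0)\phi)$.

For the second order part, fix a column $\varsigma_\mu$ and put $d:=\varsigma_\mu-\sigma^0_\mu$. Then $\nabla d=\nabla\varsigma_\mu$ and
$\varsigma_\mu\varsigma_\mu^\top-\sigma_\mu^0\sigma_\mu^{0\top}=d\varsigma_\mu^\top+\varsigma_\mu d^\top-dd^\top$. Integrating by parts over $\R^D$,
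\begin{align*}
2\int\phi\,d^\top\nabla^2g\,\varsigma_\mu&=-2\int\dv(\phi d)\,\varsigma_\mu\cdot\nabla g-2\int\phi\,\big((d\cdot\nabla)d\big)\cdot\nabla g,\\
-\int\phi\,d^\top\nabla^2g\,d&=\int\big(\dv(\phi d)\,d+\phi\,(d\cdot\nabla)d\big)\cdot\nabla g .
\end{align*}
The sum of these two lines is $-2\int\dv(\phi d)\,\varsigma_\mu\cdot\nabla g-\int g\dv V$, where $V:=\dv(\phi d)d-\phi(d\cdot\nabla)d$. A direct computation gives
\[
\dv V=\big((\dv d)^2-\tr((\nabla d)^2)\big)\phi+2(\dv d)\,d\cdot\nabla\phi+d^\top\nabla^2\phi\,d .
\]
By \eqref{eq:phi} and \eqref{eq:diff}, each of $\dv((\mathsf b-b^0)\phi)$, $\dv(\phi d)$ and $\dv V$ is bounded by $C(1+\beta_t/\ell)^2\phi$. Taking expectations and applying Lemma \ref{lem:weight} (i) proves the claim.
\end{proof}

Passing from $m_t$ to its concave power $w_t$ produces an additional positive term, which involves $\lambda_t:=\ns\log m_t$. Note that $|\lambda_t|\le C/\ell$.

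\begin{lem}\label{lem:energy}
For $t\in I$ and smooth periodic $\theta$,
\[
\int\theta^2\partial_tw_t\ge2\langle A\theta,\theta\rangle+\frac12\|\ns\theta\|^2+\frac1{8k}\|\theta\lambda_t\|^2-C\|\theta\|^2 .
\]
\end{lem}
\begin{proof}
Put $G:=\theta^2$ and $g:=\gamma Gm^{\gamma-1}$. Then $\int g\,\partial_tm=\int G\,\partial_tw$, and
\[
\ns g=\gamma m^{\gamma-1}(\ns G-G\lambda/k),\qquad \ns w=\gamma w\lambda .
\]
Since $g\nabla m=G\nabla w$, integration by parts gives $\int m\,c_1\cdot\nabla g-\int w\,c_1\cdot\nabla G=\frac1k\int Gw\dv c_1$. Applying \eqref{eq:ibp} twice, we obtain
\[
\int m\,Ag-\int w\,AG=\frac{\gamma}{2k}\int G|\lambda|^2w+\frac1k\int\big(G\dv c_1+c_2\cdot(\ns G+\gamma G\lambda)\big)w .
\]
Together with Lemma \ref{lem:comm} and $\gamma\ge\frac12$, this yields
\[
\int G\,\partial_tw\ge\int w\,AG+\frac1{4k}\int G|\lambda|^2w-C\int\big(G+|\ns G|+G|\lambda|\big)w .
\]
Now insert $AG=2\theta A\theta+|\ns\theta|^2$ and $\ns G=2\theta\ns\theta$, and use Young's inequality.
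\end{proof}

The linear part of the scheme and the associated energy norm are
\[
\A:=\Pi A-\Gamma B,\qquad \tn{\theta}_t^2:=[\theta]_t^2+\|\ns\theta\|_t^2+\|\theta\lambda_t\|_t^2 .
\]

\begin{lem}\label{lem:stab}
One can fix $\Gamma$, depending only on $D,\mathcal D,T,L,s,k$, such that for $t\in I$ and $\theta,\psi\in\K_2$,
\begin{gather}
2\langle\A\theta,\theta\rangle-\int\theta^2\partial_tw_t\le-\frac1{8k}\tn\theta^2+C\|\theta\|^2,\label{eq:coer}\\
\tn\theta\le Ch^{-1}\|\theta\|,\qquad\|\A\theta\|\le Ch^{-1}\tn\theta,\qquad|\langle\A\psi,\theta\rangle|\le Ch^{-1}\|\psi\|\,\tn\theta .\label{eq:bounds}
\end{gather}
For every periodic $\psi\in C^2$ and $\theta\in\K_2$,
\begin{equation}\label{eq:bilin}
|\langle\Pi A\psi,\theta\rangle|\le C\big(\|\nabla\psi\|+h\|\nabla^2\psi\|\big)\tn\theta .
\end{equation}
Finally, for $u,v\in\K_2$, $t'\in I$ and every $S$,
\begin{equation}\label{eq:pert}
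\big\|\Pi_S\big(H_{t'}(u)-H_{t'}(v)\big)-\Pi A(u-v)\big\|\le C\tn{u-v}.
\end{equation}
\end{lem}
\begin{proof}
We have $\nabla^2\theta\,\varsigma=\nabla\ns\theta+O(|\nabla\theta|)$, and $\ns\theta$ has components in $\K_4$. So Lemma \ref{lem:inverse} gives
\begin{equation}\label{eq:A}
h\|A\theta\|\le C\big(\|\ns\theta\|+\|\theta\|\big).
\end{equation}
Write $\A=A-(1-\Pi)A-\Gamma B$. By Lemmas \ref{lem:visc} and \ref{lem:energy} and \eqref{eq:A}, the left-hand side of \eqref{eq:coer} is at most
\[
-\frac12\|\ns\theta\|^2-\frac1{8k}\|\theta\lambda\|^2-\Gamma\|\ell^k\nabla^k\theta\|^2+C\big(\|\ns\theta\|+\|\theta\|\big)[\theta]+C(1+\Gamma)\|\theta\|^2 .
\]
Young's inequality gives \eqref{eq:coer} for sufficiently large $\Gamma$, which we now fix.

The first two bounds in \eqref{eq:bounds} follow from Lemma \ref{lem:inverse}, \eqref{eq:A} and $\ell^kh^{-k}=h^{-1}$. Testing \eqref{eq:ibp} with $\theta w$ gives $|\langle A\psi,\theta\rangle|\le C\|\nabla\psi\|\tn\theta$. Here the term $\|\theta\lambda\|$ absorbs the derivative of $w$. Together with the last bound of Lemma \ref{lem:visc}, this proves \eqref{eq:bilin}. The third bound in \eqref{eq:bounds} follows from \eqref{eq:bilin} and Lemmas \ref{lem:inverse} and \ref{lem:visc}.

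It remains to prove \eqref{eq:pert}. Let $u,v$ be any periodic $C^2$ functions and $\theta:=u-v$. We insert $\tilde\sigma(t',\cdot)=\varsigma+O(h)$ and $\tilde b(t',\cdot)=\mathsf b+O(h)$ from \eqref{eq:frozen} and use the Lipschitz property of $\tilde f$. This gives
\begin{equation}\label{eq:pointwise}
|H_{t'}(u)-H_{t'}(v)-A\theta|\le C\big(|\theta|+|\ns\theta|+h|\nabla\theta|+h|\nabla\ns\theta|+h^2|\nabla^2\theta|\big).
\end{equation}
For $\theta\in\K_2$ we have $\Pi_SA\theta=\Pi A\theta$. So \eqref{eq:pert} follows from \eqref{eq:pointwise} and Lemma \ref{lem:inverse}.
\end{proof}

\subsection{Bounds for the residuals}

We compare $u_j$ with $v_j:=\Pi y(t_j)$ and put $e_j:=u_j-v_j\in\K_2$. Let $S$ be the shift used on $I$. For $j_0\le j<j_1$, the algorithm gives
\begin{equation}\label{eq:rec}
e_j=e_{j+1}+\Delta(\A e_{j+1}+F_j)+\rho_j .
\end{equation}
Here $F_j:=\Pi_S(H_{U_j}(u_{j+1})-H_{U_j}(v_{j+1}))-\Pi Ae_{j+1}$ satisfies $\|F_j\|_t\le C\tn{e_{j+1}}_t$ by \eqref{eq:pert}, and
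\[
\rho_j:=\Delta\Pi_SH_{U_j}(v_{j+1})-\Delta\Gamma Bv_{j+1}-(v_j-v_{j+1}).
\]
The residuals $\rho_j$ depend only on the random variables drawn on $I$. Let $R_j:=\sum_{i=j}^{j_1-1}\rho_i$.

\begin{defi}\label{def:adm}
A number $r_I\ge\Lambda^{s+1}(h^{s+1}+\Delta)$ is \emph{admissible} for $I$ if, for all $t,t'\in I$ with $|t-t'|\le\Delta$, the function $\psi:=\Pi y(t')-y(t)$ satisfies
\[
\|\psi\|_{C^1}+h\|\psi\|_{C^2}+h^{-1}\|(1-\Pi)y(t)\|_\infty+\ell^k\|\nabla^k\Pi y(t)\|_\infty\le r_I .
\]
\end{defi}

\begin{lem}\label{lem:adm}
Let $1\le\varrho\le s+1$ and $M_I\ge\Lambda^{s+1}$. Suppose that $\|y(t)\|_{C^{\varrho+1}}+\|\partial_ty(t)\|_{C^{\min\{\varrho,2\}-1}}\le M_I$ for all $t\in I$. Then $CM_I(h^\varrho+\Delta)$ is admissible for a suitable $C$.
\end{lem}
\begin{proof}
Write $\psi=\Pi(y(t')-y(t))-(1-\Pi)y(t)$. By \eqref{eq:approx}, the first summand contributes at most $CM_I\Delta h^{\min\{\varrho,2\}-2}$ to $\|\psi\|_{C^1}+h\|\psi\|_{C^2}$. Since $\Delta\le h^2$, this is at most $CM_I(h^\varrho+\Delta)$. All other terms are at most $CM_Ih^\varrho$, by \eqref{eq:approx}, $k\ge\varrho+1$ and $\ell^k=h^{k-1}$.
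\end{proof}

\begin{lem}\label{lem:res}
Let $r_I$ be admissible. For $t\in I$, $j_0\le j\le j_1$ and $\theta\in\K_2$,
\[
E\|R_j\|_t^2\le Ch^2r_I^2,\qquad|\langle E[R_{j_0}],\theta\rangle_t|\le C\tau r_I\tn\theta_t .
\]
\end{lem}
\begin{proof}
We have $y(t_j)-y(t_{j+1})=\int_{t_j}^{t_{j+1}}(H_{t'}(y(t'))-\delta(t'))dt'$. Hence $\rho_j=\rho_j^1+\rho_j^2+\rho_j^3+\rho_j^4$ with
\begin{align*}
\rho_j^1&:=\Pi_S\int_{t_j}^{t_{j+1}}\big(H_{U_j}(v_{j+1})-H_{t'}(v_{j+1})\big)dt',\\
\rho_j^2&:=\Pi_S\int_{t_j}^{t_{j+1}}\big(H_{t'}(v_{j+1})-H_{t'}(y(t'))+\delta(t')\big)dt',\\
\rho_j^3&:=(\Pi_S-\Pi)\big(y(t_j)-y(t_{j+1})\big),\qquad \rho_j^4:=-\Delta\Gamma Bv_{j+1}.
\end{align*}

We first bound the partial sums, using $\int w_t\le C$ and $\tau\le h^2$ throughout. Given $S$, the $\rho_j^1$ are independent and centred. They are bounded by $C\Lambda^{s+1}\Delta^{3/2}$, because the coefficients are $\frac12$-H\"older in time and $\|v_{j+1}\|_{C^2}\le C\Lambda^{s+1}$. So their partial sums have mean square at most $C\Lambda^{2s+2}\tau\Delta^2\le Ch^2r_I^2$. With $\psi:=v_{j+1}-y(t')$, we have $|H_{t'}(v_{j+1})-H_{t'}(y(t'))|\le C\|\psi\|_{C^2}\le Cr_I/h$. Together with \eqref{eq:defect}, this gives $\|\rho_j^2\|_t\le C\Delta r_I/h$. The $\rho^3_j$ telescope, because $S$ is fixed on $I$. By \eqref{eq:alias}, their partial sums are bounded by $Chr_I$. Finally, Bernstein's inequality gives $\|Bv_{j+1}\|_\infty\le C\ell^{2k}h^{-k}\|\nabla^kv_{j+1}\|_\infty\le Cr_I/h$. This proves the first claim.

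For the second claim, note that $E\rho_j^1=E\rho_j^3=0$. The mean of $\rho_j^2$ is obtained by replacing $\Pi_S$ with $\Pi$. By \eqref{eq:pointwise},
\[
|H_{t'}(v_{j+1})-H_{t'}(y(t'))-A\psi|\le C\big(\|\psi\|_{C^1}+h\|\psi\|_{C^2}\big)\le Cr_I .
\]
So \eqref{eq:bilin} and \eqref{eq:defect} yield $|\langle E\rho_j^2,\theta\rangle|\le C\Delta r_I\tn\theta$. The same bound holds for $\rho^4_j$ by Lemma \ref{lem:visc}. Summing over $j$ completes the proof.
\end{proof}

\subsection{Error propagation}

The next lemma treats a whole segment as a single explicit step for the error.

\begin{lem}\label{lem:segment}
One can fix $\kappa$, depending only on $D,\mathcal D,T,L,s,k$, such that for every admissible $r_I$,
\begin{equation}\label{eq:seg}
E\|e_{j_0}\|_a^2+\frac1{32k}\int_IE\tn{e_{j_1}}_t^2dt\le(1+C\tau)E\|e_{j_1}\|^2_{a+\tau}+C\tau r_I^2 .
\end{equation}
Moreover, for $t\in I$ and $j_0\le j\le j_1$,
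\begin{equation}\label{eq:inner}
E\|e_j\|_t^2\le C\big(E\|e_{j_1}\|_{a+\tau}^2+h^2r_I^2\big),\qquad E\tn{e_j}_t^2\le C\big(E\tn{e_{j_1}}_t^2+r_I^2\big).
\end{equation}
\end{lem}
\begin{proof}
Put $e:=e_{j_1}$, $d_j:=e_j-e$ and $r:=r_I$. For fixed $t\in I$, let
\[
\mathsf n^2:=E\|e\|_t^2,\qquad\mathsf e^2:=E\tn e_t^2,\qquad\mathsf d^2:=\max_{j_0\le j\le j_1}E\|d_j\|_t^2 .
\]
These numbers are finite, since the $u_j$ are bounded random variables. Summing \eqref{eq:rec} gives
\begin{equation}\label{eq:d}
d_j=\Delta\sum_{i=j}^{j_1-1}(\A e+\A d_{i+1}+F_i)+R_j,\qquad\|F_i\|\le C\big(\tn e+h^{-1}\|d_{i+1}\|\big).
\end{equation}
By \eqref{eq:bounds} and Lemma \ref{lem:res}, $\mathsf d\le C\tau(h^{-1}\mathsf e+h^{-2}\mathsf d)+Chr$. Since $\tau\le\kappa h^2$, we obtain for small $\kappa$
\begin{equation}\label{eq:dbound}
\mathsf d\le Ch(\kappa\,\mathsf e+r).
\end{equation}
Together with $\tn\theta\le Ch^{-1}\|\theta\|$, this proves \eqref{eq:inner}.

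To prove \eqref{eq:seg}, let $d:=d_{j_0}$ and $e(t):=e+\tau^{-1}(a+\tau-t)d$. Then
\begin{equation}\label{eq:ftc}
\|e_{j_0}\|_a^2-\|e\|_{a+\tau}^2=\int_IQ_t\,dt,\qquad Q_t:=\frac2\tau\langle d,e(t)\rangle_t-\int e(t)^2\partial_tw_t .
\end{equation}
We apply \eqref{eq:coer} to $e(t)$. By \eqref{eq:bounds},
\begin{gather*}
|\langle\A e(t),e(t)\rangle-\langle\A e,e\rangle|\le Ch^{-1}\|d\|\tn e+Ch^{-2}\|d\|^2,\\
\tn{e(t)}^2\ge\tfrac12\tn e^2-Ch^{-2}\|d\|^2 .
\end{gather*}
Using also $\langle d,e(t)\rangle\le\langle d,e\rangle+\|d\|^2$ and $h^{-2}\le\tau^{-1}$, we find
\[
Q_t\le2\Big\langle\frac d\tau-\A e,\,e\Big\rangle-\frac1{16k}\tn e^2+C\big(\|e\|^2+h^{-1}\|d\|\tn e+\tau^{-1}\|d\|^2\big).
\]
By \eqref{eq:d},
\[
\frac d\tau-\A e=\frac1J\sum_{i=j_0}^{j_1-1}(\A d_{i+1}+F_i)+\frac{R_{j_0}}\tau .
\]
The residual $R_{j_0}$ is independent of $e$. So Lemma \ref{lem:res} gives $|E\langle R_{j_0},e\rangle|\le C\tau r\,\mathsf e$. Moreover, $E|\langle\A d_{i+1},e\rangle|\le Ch^{-1}\mathsf d\,\mathsf e$ and $E|\langle F_i,e\rangle|\le C(\mathsf e+h^{-1}\mathsf d)\mathsf n$. Since $\mathsf n\le\mathsf e$, it follows that
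\[
EQ_t\le-\frac{\mathsf e^2}{16k}+C\big(\mathsf e\,\mathsf n+r\,\mathsf e+h^{-1}\mathsf d\,\mathsf e+\tau^{-1}\mathsf d^2\big).
\]
By \eqref{eq:dbound} and $\tau\ge\kappa h^2/2$, the last two terms are bounded by $C(\kappa\,\mathsf e^2+r\,\mathsf e+\kappa^{-1}r^2)$. We now fix $\kappa$ sufficiently small and apply Young's inequality to get
\[
EQ_t\le-\frac{\mathsf e^2}{32k}+C\mathsf n^2+Cr^2 .
\]
Since $\mathsf n^2\le CE\|e\|_{a+\tau}^2$, inserting this into \eqref{eq:ftc} gives \eqref{eq:seg}.
\end{proof}

\subsection{Final error bounds}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Choose an admissible $r_I$ for every segment and put $\overline r^2:=\sum_I\tau r_I^2$. Then $hr_I\le C\overline r$ for all $I$, and $\Lambda^{s+1}(h^{s+1}+\Delta)\le C\overline r$. By \eqref{eq:alias}, $e_N=(\Pi_0-\Pi)y(T)$ is bounded by $C\overline r$. We iterate \eqref{eq:seg} over the segments and then apply \eqref{eq:inner}. With $j(t):=\lfloor t/\Delta\rfloor$, this gives
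\begin{equation}\label{eq:global}
\sup_{0\le t\le T}E\|e_{j(t)}\|_t^2+\int_0^TE\tn{e_{j(t)}}_t^2dt\le C\overline r^2 .
\end{equation}

Let $t\in I$, $j=j(t)$ and $\psi:=v_j-y(t)$. On the event $\{|X_t|\le\Lambda\}$,
\[
\hat y(t,X_t)-Y_t=(e_j+\psi)(\oX_t),\qquad
|\hat z(t,X_t)-Z_t|\le\big(|\ns e_j|+Ch|\nabla e_j|+C|\nabla\psi|\big)(\oX_t).
\]
Here $\|\nabla\psi\|_\infty\le Cr_I$ and $\|\psi\|_\infty\le hr_I+C\Lambda^{s+1}\Delta\le C\overline r$. On the complementary event, both errors are at most $C\beta_t$. The functions $e_j$ are independent of $X$. So Lemma \ref{lem:inverse}, \eqref{eq:tail} and \eqref{eq:global} yield
\begin{equation}\label{eq:master}
\err(\hat y,\hat z)\le C\Lambda^D\,\overline r .
\end{equation}

\emph{Proof of \eqref{eq:up1}.} By \eqref{eq:reg} and Lemma \ref{lem:adm} with $\varrho=s$, the number $r_I=C\Lambda^{s+1}(h^s+\Delta)$ is admissible for every segment. Now apply \eqref{eq:master}.

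\emph{Proof of \eqref{eq:up2}.} We keep the same $r_I$. Let $\zeta(t,x):=\chi(x)\oz(t,\Lambda x)$, extended periodically, so that $\|\zeta(t)\|_{C^s}\le C\Lambda^s$. With all functions taken at time $t_j$,
\[
z_j-\Pi\zeta=\Pi_0(\tilde\sigma^\top\nabla e_j)+\Pi_0\big(\tilde\sigma^\top\nabla(v_j-y)\big)+\Pi_0(\tilde\sigma^\top\nabla y-\zeta)+(\Pi_0-\Pi)\zeta .
\]
The first term has norm $\|\cdot\|_t$ at most $C\tn{e_j}_t$, by \eqref{eq:frozen} and Lemma \ref{lem:inverse}. The second and the fourth are bounded by $Cr_I$, by admissibility, \eqref{eq:approx} and \eqref{eq:alias}. The function $\tilde\sigma^\top\nabla y-\zeta$ vanishes on $[-2,2]^D$ and is bounded by $C\Lambda^{s+1}$. So the third term is estimated as in \eqref{eq:defect}. Thus $\|z_j-\Pi\zeta(t_j)\|_t\le C(\tn{e_j}_t+r_I)$, and this difference has components in $\K_2$. Moreover,
\[
\|\Pi\zeta(t_j)-\zeta(t)\|_\infty\le C(\Lambda^sh^s+\Delta^{1/2}).
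\]
On $\{|X_t|\le\Lambda\}$ we have $Z_t=\zeta(t,\oX_t)$. The claim now follows in the same way as \eqref{eq:master}.

\emph{Proof of \eqref{eq:up3}.} Let $P_r$ be the heat semigroup. The function $F:=f(\cdot,\cdot,\oy,\oz)$ is bounded and Lipschitz in $x$, and $\oy(t)=P_{T-t}\xi+\int_t^TP_{r-t}F(r)dr$. We use the standard estimates
\[
\|P_rg\|_{C^{2+\gamma}}\le Cr^{-\gamma/2}\|g\|_{C^2},\qquad\|P_rg\|_{C^{2+\gamma}}\le Cr^{-(1+\gamma)/2}\|g\|_{C^1}\qquad(0<r\le T).
\]
Together with $\partial_t\oy=-\frac12\triangle\oy-F$, they give
\[
\|y(t)\|_{C^{2+\gamma}}+\|\partial_ty(t)\|_{C^\gamma}\le C\Lambda^3(T-t)^{-\gamma/2}.
\]
On every segment $I=[a,a+\tau]$ except the last, $T-t\ge(T-a)/2$. So Lemma \ref{lem:adm} with $\varrho=1+\gamma$ shows that $r_I=C\Lambda^3h^{1+\gamma}(T-a)^{-\gamma/2}$ is admissible. On the last segment, $T-a\le h^2$, and the same number is admissible by Lemma \ref{lem:adm} with $\varrho=1$. Since $\gamma<1$, we get $\overline r\le C\Lambda^3h^{1+\gamma}=C\Lambda^4h^2$. Now apply \eqref{eq:master}.
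\end{proof}

\begin{remark}
The output can be converted to local polynomials, so that one evaluation costs $O(1)$. Replace $u_j$ and $z_j$ by their Taylor polynomials of degree $q$ on cubes with side length of order $h/\Lambda$. Fast Fourier transforms produce these polynomials at $O(\Lambda^D)$ times the cost \eqref{eq:cost}. By Bernstein's inequality, $u_j$, $\nabla u_j$ and $z_j$ change by at most $C_q\Lambda^{-q}h^{-1}\|u_j\|_\infty$. By \eqref{eq:global} and $w_t\ge\ell^{p-D}/C$, the quantity $E\|u_j\|_\infty^2$ is bounded by a fixed power of $n$. So the change is negligible for large $q$, and the exponents in Corollary \ref{cor} are unaffected.
\end{remark}

\section{Proof of the lower bounds}

In this section, the constants $c,C>0$ depend only on $D,\mathcal D,T,s$. Put $q:=s$ for part (i) of Theorem \ref{thm:lower}, and $q:=2s$ for parts (ii) and (iii). Let $\nu$ be the smallest integer above a sufficiently large constant such that $\overline M:=\nu^{D+q}\ge100M$, and let $h:=1/\nu$. Divide $[T/2,T]\times[0,1]^D$ into $\overline M$ cells. Each cell is the product of a time interval of length $\tau:=Th^q/2$ and a cube of side length $h$.

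Fix a smooth function $\varphi:\R^{1+D}\to[0,1]$ with support in $(0,1)^{1+D}$, which equals one on $[\frac14,\frac34]^{1+D}$. Let $\varphi_i$ be its affine copy on the $i$-th cell. We call the image of $[\frac14,\frac34]^{1+D}$ the core of the cell. Let $\epsilon=(\epsilon_i)$ be independent uniform signs.

In all examples below, $X$ is a standard Brownian motion. Its density is bounded above and below by positive constants on $[T/2,T]\times[0,1]^D$. We write $\|g\|_Z^2:=E\int_0^T|g(t,X_t)|^2dt$.

The data will depend on $\epsilon$ in such a way that each evaluation reveals at most one sign. Condition on the internal randomness of the algorithm and on the revealed signs. Then the output is fixed, and at least $\overline M-M$ signs are still independent and uniform.

\begin{proof}[Proof of Theorem \ref{thm:lower} (i)]
Take $\xi=0$ and
\[
f_\epsilon(t,x):=a\sum_i\epsilon_i\varphi_i(t,x),\qquad a:=a_0h^{s/2}(\log\nu)^{-1/2},
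\]
with a small constant $a_0>0$. Since $s\ge2$, we have $a\le Ca_0\min\{h,\tau^{1/2}\}$. So $(A_L)$ holds for all $\epsilon$. The solution is
\[
\oy_\epsilon=a\sum_i\epsilon_iy_i,\qquad y_i(t,\cdot):=\int_t^TP_{r-t}\varphi_i(r,\cdot)\,dr .
\]

We first show that $(A_s)$ holds with high probability. Let $\iota$ be a spatial multi-index with $|\iota|\le s+1$. Every signed sum of the $\varphi_i$ is bounded by one, and its derivative $\partial^\iota$ is bounded by $Ch^{-|\iota|}$. Therefore $\sum_i|\partial^\iota P_r\varphi_i(t,\cdot)|\le C(h^2+r)^{-|\iota|/2}$. The Cauchy--Schwarz inequality in time gives
\[
a^2\sum_i|\partial^\iota y_i(t,x)|^2\le Ca^2\tau\int_0^T(h^2+r)^{-|\iota|}dr\le Ca^2\tau h^{-2s}\le\frac{Ca_0^2}{\log\nu}.
\]
By Hoeffding's inequality, $P(|\partial^\iota\oy_\epsilon(t,x)|>\frac12)\le2\nu^{-c/a_0^2}$ for each $(t,x)$. The function $\partial^\iota\oy_\epsilon$ is Lipschitz in $(t,x)$ with constant $C\nu^{s+3}$. For $x\notin[-1,2]^D$ it is bounded by $Ca$, because $x$ is away from the support of $f_\epsilon$. We take a union bound over a net in $[0,T]\times[-1,2]^D$ with polynomially many points in $\nu$. For small $a_0$, it shows that the data belong to $\Cl_s^W$ with probability at least $1-\nu^{-4s}$.

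Next, let $\mathcal I_i:=\int_0^T\varphi_i(t,X_t)dt$. It\^o's isometry gives $\|\nabla y_i\|_Z^2=\Var(\mathcal I_i)$, and $E\mathcal I_i\le C\tau h^D$. With probability at least $ch^D$, the process $X$ lies in the concentric cube of side length $h/4$ at the start of the cell's time interval. Since $\tau\le Th^2/2$, it then moves by at most $h/8$ during this interval with probability at least $c$. On this event, $\mathcal I_i\ge\tau/2$. Hence $\|\nabla y_i\|_Z^2\ge c\tau^2h^D$ for large $\nu$.

Let $\hat z$ be the algorithm's approximation of $\oz_\epsilon$. On data outside the class, we stop the algorithm after $M$ evaluations and set $\hat z=0$ if it has produced no output. For small $a_0$ we have $\|\oz_\epsilon\|_Z\le Ta\le1$ for all $\epsilon$. Projecting $\hat z$ onto the unit ball of $\|\cdot\|_Z$ does not increase the error, so we may assume $\|\hat z\|_Z\le1$. Averaging over the unrevealed signs gives
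\[
E\|\hat z-\oz_\epsilon\|_Z^2\ge a^2(\overline M-M)\min_i\|\nabla y_i\|_Z^2\ge ca^2h^s=c\,a_0^2\,\frac{h^{2s}}{\log\nu}.
\]
The data outside the class contribute at most $4\nu^{-4s}$ to the left-hand side. So some data in the class have squared error at least $ch^{2s}/\log\nu$. Since $\nu\le CM^{1/(D+s)}$, this is the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower} (ii) and (iii)]
Let $\mathsf R(\vartheta)$ be the rotation of $\R^{\mathcal D}$ in the first two coordinates whose first row is $(\cos\vartheta,\sin\vartheta,0,\ldots,0)$. Take $x_0=0$, $b=0$ and
\[
\sigma_\epsilon:=(I_D,0)\,\mathsf R(\vartheta_\epsilon),\qquad\vartheta_\epsilon:=h^s\sum_i\epsilon_i\varphi_i .
\]
Since $\sigma_\epsilon\sigma_\epsilon^\top=I_D$, the process $X$ is a Brownian motion for every $\epsilon$. Fix $\xi\in C_c^\infty(\R^D)$ with $\xi(x)=x_1$ on $[0,1]^D$, and let $f:=-\frac12\triangle\xi$. Then $\oy(t,\cdot)=\xi$ and $\oz_\epsilon=\sigma_\epsilon^\top\nabla\xi$. The function $\vartheta_\epsilon$ is bounded in $C^s$ with respect to $x$, and it is $\frac12$-H\"older in $t$, uniformly in $\nu$ and $\epsilon$. So the data belong to $\Cl_s^z$ if $L_0$ is large. On the core of the $i$-th cell, the second component of $\oz_\epsilon$ equals $\epsilon_i\sin(h^s)$.

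For (ii), each cell with an unrevealed sign contributes at least $ch^{2s}/\overline M$ to the average of the squared error. So this average is at least $ch^{2s}$. The claim follows from $\nu\le CM^{1/(D+2s)}$.

For (iii), truncation preserves signs. So the second component of the output has the sign of some $\psi$ in a fixed space $\mathcal V$ of real functions with $\dim\mathcal V\le M$. For $\omega\in[\frac14,\frac34]^{1+D}$, let $x_i(\omega)$ be the corresponding point in the core of the $i$-th cell. We use the Vapnik--Chervonenkis bound for linear spaces \citep[Chapter 9]{GKKW}: on $\overline M\ge M$ points, a space of dimension at most $M$ produces at most $(e\overline M/M)^M$ different positivity sets. Thus there are at most $(100e)^{\overline M/100}$ sets of the form $\{i:\psi(x_i(\omega))>0\}$ with $\psi\in\mathcal V$.

By Hoeffding's inequality, a given set differs from $\{i:\epsilon_i=1\}$ in at most $\overline M/4$ indices with probability at most $e^{-\overline M/8}$. Hence, with probability at least $\frac12$, all of these sets differ from it in more than $\overline M/4$ indices. At each such index, the pointwise error is at least $\sin(h^s)$. Integrating over $\omega$, we find an $\epsilon$ for which every possible output $\hat z$ satisfies $\|\hat z-\oz_\epsilon\|_Z^2\ge ch^{2s}$.
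\end{proof}

\end{document}
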